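# Elementary proofs of the Sturmfels–Sullivant theorems on cut ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturmfels and Sullivant showed that the cut ideal of a graph has a squarefree reverse lexicographic initial ideal exactly when the graph has no $K_5$ minor and no induced cycle of length at least five. Their proof rests on the Seymour–Barahona–Mahjoub description of the cut polytopes of all $K_5$-minor-free graphs. We give a self-contained proof. A short separator argument reduces the problem to cliques on at most four vertices and the octahedron, and these are settled by counting induced cycles. We also give a direct proof of their clique-sum theorem.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph. For $A\subseteq V$, the *cut vector* $\delta(A)\in\{0,1\}^E$ indicates the edges with exactly one end in $A$. The convex hull of the cut vectors is $\mathrm{Cut}(G)$.

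Over any field, take one variable $q_A=q_{V\setminus A}$ for each unordered partition of $V$. For a monomial $m=q_{A_1}\cdots q_{A_d}$ put
$$x(m)=\delta(A_1)+\dots+\delta(A_d),\qquad z(m)=(x(m),d).$$
Write $m\sim n$ if $z(m)=z(n)$. The *cut ideal* $I_G$ is spanned by the binomials $m-n$ with $m\sim n$. This is the homogeneous toric ideal defined in [SS]. We prove the two principal theorems about it.

**Theorem A** ([SS, Theorem 1.3]). *The following are equivalent.*

1. *Some reverse lexicographic initial ideal of $I_G$ is squarefree.*
2. *Every reverse lexicographic initial ideal of $I_G$ is squarefree.*
3. *$G$ has no $K_5$ minor, and every induced cycle of $G$ has length three or four.*

**Theorem B** ([SS, Theorem 2.1]). *Let $G$ be the clique sum of $G_1$ and $G_2$ along one, two or three vertices. If $\mathbf F_i$ is a binomial generating set of $I_{G_i}$ for $i=1,2$, then*
$$\mathbf M=\mathrm{Lift}(\mathbf F_1)\cup\mathrm{Lift}(\mathbf F_2)\cup\mathrm{Quad}$$
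*generates $I_G$. If both $\mathbf F_i$ are Gröbner bases, then so is $\mathbf M$, for a suitable term order.*

The sets Lift and Quad are recalled in Section 7.

### Previous proofs

In [SS], Theorem A is translated into a statement about unimodular triangulations and then quoted from Sullivant [Su1]. His proof has three ingredients:

- a characterization of compressed polytopes by their facets;
- the facts that pentagonal inequalities and induced-cycle inequalities define facets;
- the theorem of Seymour [Se] and Barahona–Mahjoub [BM] that the edge and cycle inequalities describe $\mathrm{Cut}(G)$ whenever $G$ has no $K_5$ minor.

The last ingredient is the deep one. It can be proved from Wagner's structure theorem together with matching theory for the planar case (see [Ba, DL]). It also follows from Guenin's theorem on weakly bipartite graphs, whose short proof by Schrijver [Sc] uses Lehman's theorem on minimally nonideal clutters. The later treatments [GLPT, ACF] rely on the matroid version of the same polyhedral description. I know of no earlier proof of Theorem A that avoids it.

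Theorem B is deduced in [SS] from the theory of toric fiber products [Su2].

### What is new

The proofs below use only the basic definitions of Gröbner bases and elementary facts about polytopes. No result from the references is assumed.

- The Seymour–Barahona–Mahjoub theorem is replaced by a short graph lemma (Lemma 2) and a count: the octahedron has 11 induced cycles and 12 edges. Planarity, Wagner's theorem, matching theory and Lehman's theorem are not needed. This is the main simplification.
- The necessity of condition 3 follows from two explicit monomial relations in $G$ itself. No facets or triangulations appear. Nor do we use the assertion that induced subgraphs give faces [SS, Lemma 3.2(1)], which is false in general [RöS].
- Theorem B follows from two observations about monomials, without the weight degenerations and contracted ideals of [Su2]. Here the idea of lifting moves is known [DoS, HS, RaS], and the contribution is only a shorter argument.

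Several standard ideas are reproved where they are used. Switching, extension and gluing for cut polytopes go back to [Ba, BM]; see also [DL, Oh]. The subtraction argument in Section 6 is a form of the compressedness criterion of [OH, Su1]. Our small separators are among the safe separators of [BK]. In Lemma 2, step (b) is a special case of a familiar step in proofs of Wagner's theorem, and step (c) is in the spirit of [Ha].

### Two elementary facts

**Switching.** Fix $Z\subseteq V$. Replacing $x_e$ by $1-x_e$ on the edges of the cut $\delta(Z)$ is an affine involution that sends $\delta(A)$ to $\delta(A\triangle Z)$. Hence the substitutions $q_A\mapsto q_{A\triangle Z}$ preserve $\sim$. They act transitively on the variables.

**Small cliques.** For a complete graph on at most three vertices, the vectors $z(q)$ of the variables are linearly independent over $\mathbb R$. For a triangle they are $(0,0,0,1)$, $(1,1,0,1)$, $(1,0,1,1)$, $(0,1,1,1)$. Thus:

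> **(T)** Weights on the partitions of a clique of size at most three are determined by their total and by the weight of the partitions cutting each edge.

## 2. A criterion for squarefreeness

By a multiple of a variable we always mean a monomial multiple. Consider the following property.

> **(R)** For every variable $q$, monomial $m$ and $k\ge1$: if $m^k$ is equivalent to a multiple of $q$, then so is $m$.

**Lemma 1.** *Conditions 1 and 2 of Theorem A are each equivalent to (R).*

*Proof.* A monomial is *standard*, that is, outside the initial ideal, exactly when it is least in its equivalence class. The initial ideal is squarefree exactly when all powers of standard monomials are standard. For monomials of equal degree, $n<m$ in reverse lexicographic order if the smallest variable whose exponents differ has the larger exponent in $n$.

Assume condition 1, and let $q$ be the smallest variable. A class contains a multiple of $q$ exactly when its standard monomial is one. To check (R) for $q$, we may take $m$ standard. Then $m^k$ is standard, so the hypothesis gives $q\mid m^k$, and hence $q\mid m$. Switching gives (R) for every variable.

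Now assume (R), and fix any reverse lexicographic order. Suppose that $m$ is standard and $m^k\sim n<m^k$, with $\deg m$ as small as possible. Let $q$ be the smallest variable dividing $mn$. Its exponent in $n$ is at least its exponent in $m^k$, so $q\mid n$. If $q\mid m$, cancelling $q^k$ shows that $m/q$ is a smaller counterexample. Otherwise $q$ is smaller than every variable of $m$, and (R) gives $m\sim qm'<m$. This contradicts standardness. So (R) implies condition 2, which implies condition 1. ∎

## 3. Necessity: two relations

We show that (R) fails if condition 3 fails.

**A $K_5$ minor.** Enlarge its connected branch sets $V_1,\dots,V_5$ until they partition a component of $G$. Put $m=q_{V_1}\cdots q_{V_5}$. Then $x(m)$ is $2$ on edges between different branch sets and $0$ elsewhere. Each such edge is cut by six of the ten sets $V_i\cup V_j$, so
$$m^3\sim q_\emptyset^5\prod_{i<j}q_{V_i\cup V_j}.$$
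If (R) held, $x(m)$ would be a sum of four cuts. None of them splits a branch set, and any two branch sets are separated by exactly two of them. Recording the side of each $V_i$ in each cut gives five pairwise orthogonal vectors in $\{\pm1\}^4$, which is impossible.

**An induced cycle $1,2,\dots,\ell$ with $\ell\ge5$.** For all $A,B\subseteq V$,
$$\delta(A)+\delta(B)=\delta(A\cup B)+\delta(A\cap B)+2\chi,$$
where $\chi$ indicates the edges between $A\setminus B$ and $B\setminus A$. Take the intervals $A=[1,i]$ and $B=[i,\ell]$, with $1<i<\ell$. Since the cycle is induced, $\chi$ indicates the single edge $1\ell$. So $\delta([1,i])+\delta([i,\ell])-\delta(\{i\})$ does not depend on $i$. Comparing $i=2$ and $i=4$ gives
$$m:=q_{\{2\}}\,q_{[1,4]}\,q_{[4,\ell]}\ \sim\ q_{\{4\}}\,q_{[1,2]}\,q_{[2,\ell]}=:m'.$$
Also $q_{\{2\}}q_{\{4\}}\sim q_\emptyset\, q_{\{2,4\}}$. Hence $m^2\sim mm'$ is equivalent to a multiple of $q_{\{2,4\}}$.

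But $m$ is not. The form $x_{12}+x_{23}+\dots+x_{\ell-1,\ell}-x_{1\ell}$ is nonnegative on all cuts, and it equals $2$ at $x(m)$ and $4$ at $\delta(\{2,4\})$. So (R) fails.

## 4. A graph lemma

Let $\mathcal C$ be the class of graphs satisfying condition 3. It is closed under deleting vertices. It is also closed under contracting edges, since an induced cycle of $G/e$ lifts to an induced cycle of $G$ that is at least as long.

A *separator* is a vertex set $S$ such that $G-S$ is disconnected. Call it *small* if

- $|S|\le2$, or
- $|S|=3$ and $S$ contains an edge, or
- $|S|=3$ and $G-S$ has at least three components.

Write $N(D)$ for the set of vertices outside $D$ with a neighbour in $D$. We say that $D$ *covers* $T$ if $T\subseteq N(D)$.

**Lemma 2.** *A graph $G\in\mathcal C$ with no small separator is complete or is the octahedron $K_{2,2,2}$.*

*Proof.* We begin with three observations.

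**(a)** *A triple $T=\{t_1,t_2,t_3\}$ with $t_1t_2\in E$ is not covered by each of three disjoint connected sets $D_1,D_2,D_3$.*

Otherwise, as $G-T$ is connected, we can enlarge the sets until two of them, say $D_1$ and $D_2$, are adjacent. Then $\{t_1\},\{t_2\},D_1,D_2,D_3\cup\{t_3\}$ form a $K_5$ minor.

**(b)** *$G$ has no $K_{3,3}$ subgraph.*

Suppose it has one, with sides $X=\{x_1,x_2,x_3\}$ and $Y=\{y_1,y_2,y_3\}$. Both $G-Y$ and $G-X$ have at most two components. So, after relabelling, there are an $x_1$–$x_2$ path and a $y_1$–$y_2$ path with interiors outside $X\cup Y$. If they are disjoint, contract each to an edge and contract $x_3y_3$ to obtain $K_5$. If they meet, the union of their interiors forms a $K_5$ minor with $\{x_1,y_3\},\{y_1,x_3\},\{x_2\},\{y_2\}$.

**(c)** *Let $W$ be a minimal connected set covering $T$, with $|W|\ge2$. Suppose that some $v\notin W$ is adjacent to all of $T$ and to nothing in $W$. Then $W$ is a clique, each vertex of $W$ has a private neighbour in $T$, and private neighbours of distinct vertices are adjacent.*

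Here a neighbour is *private* if it has no other neighbour in $W$. Take distinct $b,b'\in W$ such that $W-b$ and $W-b'$ are connected. By minimality they have private neighbours; let $t,t'$ be any such. A shortest $b$–$b'$ path in $W$, extended by $t$ and $t'$, closes to an induced cycle, through the edge $tt'$ if it exists and through $v$ otherwise. This cycle has length at most four, so both $bb'$ and $tt'$ are edges.

The argument applies to two vertices at maximum distance in $G[W]$. Hence $W$ is a clique, and the argument then applies to every pair. This proves (c).

Now suppose that $G$ is not complete. Choose a vertex $v$ with a non-neighbour. Let $B$ be a component of the graph induced on its non-neighbours, and put $S=N(B)$. Then $S$ is a separator, and $v$ is adjacent to all of $S$.

If $S$ contains an edge, then $|S|\ge4$. Consequently $S$ contains no triangle: for a fourth vertex $s\in S$, the triangle, $B$ and $\{v,s\}$ would form a $K_5$ minor.

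**Step 1: some $w\in B$ is adjacent to all of $S$.** Otherwise apply (c) to a minimal connected subset of $B$ covering $S$. As $S$ has no triangle, this subset is an edge $bb'$. Partition $S$ into the private neighbours $X$ of $b$, the private neighbours $Y$ of $b'$, and the common neighbours $Z$. The sets $X,Y$ are nonempty and completely joined, so $|S|\ge4$.

Suppose $X$ contains distinct vertices $x,x'$. Choose $y\in Y$ and a fourth vertex $s\in S$. The triple $\{v,y,b\}$ is covered by $\{x\}$, by $\{x'\}$, and by either $\{s\}$ (if $s\in X$) or $\{s,b'\}$ (if $s\notin X$). This contradicts (a).

By symmetry $|X|=|Y|=1$, so $Z$ contains distinct vertices $z,z'$. Now $\{b,b',v\}$ is covered by each of $\{z\}$, $\{z'\}$ and $X\cup Y$, again contradicting (a).

**Step 2: $V=S\cup\{v,w\}$.** Suppose $D$ is a component of the remaining graph. Since $S$ separates $v$ from $w$, one of them has no neighbour in $D$. Their roles in this step are symmetric, so say it is $v$.

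The separator $N(D)\subseteq S\cup\{w\}$ is not small, so it contains a triple $T\subseteq S$. Each of $\{v\},\{w\},D$ covers $T$, so $T$ has no edge by (a). By (c), a single vertex of $D$ then covers $T$. Together with $v$ and $w$, it contradicts (b).

**Step 3: $G[S]$ is a 4-cycle.** It is connected, since $\{v,w\}$ is not a separator. Each $s\in S$ has at least two neighbours in $S$, as otherwise $N(s)$ is a small separator. It has at most two, by (b) applied with the side $\{s,v,w\}$. So $G[S]$ is an induced cycle and is not a triangle. It therefore has length four, and $G$ is the octahedron. ∎

## 5. The cycle inequalities

Let $x\in[0,1]^E$. Consider walks in which some steps are *marked*. A step along $e$ costs $1-x_e$ if it is marked and $x_e$ otherwise. A walk is *odd* or *even* according to its number of marked steps.

Let $\mathrm{Met}(G)$ be the set of $x\in[0,1]^E$ for which every odd closed walk costs at least $1$. A closed walk crosses any cut an even number of times. So at a cut vector, every odd closed walk has odd integer cost, and $\mathrm{Cut}(G)\subseteq\mathrm{Met}(G)$. For the same reason switching preserves $\mathrm{Met}(G)$: toggle the marks on the steps crossing the cut.

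**Lemma 3.** *Let $G$ be any graph.*

(i) *In the definition of $\mathrm{Met}(G)$ it suffices to consider induced cycles.*

(ii) *Every $x\in\mathrm{Met}(G)$ extends to a point of $\mathrm{Met}(G+uv)$, for any new edge $uv$.*

*Proof.* (i) Take an odd closed walk of cost less than $1$ with the fewest steps. It repeats no vertex, since otherwise it splits into two shorter closed walks, one of them odd. An odd closed walk with two steps costs exactly $1$, so our walk is a cycle. A chord would split it into two shorter cycles. Mark the chord in exactly one of them, so that both are odd. Their costs sum to less than $2$, contradicting minimality.

(ii) Let $x_{uv}$ be the minimum of $1$ and the costs of all even $u$–$v$ paths in $G$. Consider an odd cycle through $uv$. If $uv$ is marked, the rest is an even path and costs at least $x_{uv}$. If $uv$ is unmarked, then either $x_{uv}=1$, or we can replace $uv$ by a cheapest even path and obtain an odd closed walk in $G$ of the same cost. In each case the cycle costs at least $1$. ∎

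**Proposition 4.** *If $G\in\mathcal C$, then $\mathrm{Met}(G)=\mathrm{Cut}(G)$.*

*Proof.* We use induction on $|V|$. The case of one vertex is trivial.

**Case 1: $G$ has a small separator.** Choose one, $S$, of minimum size, and let $D_1,\dots,D_r$ be the components of $G-S$. By minimality each $D_i$ covers $S$. Let $H_i$ be $G[D_i\cup S]$ with $S$ made into a clique.

We can obtain $H_i$ from $G$ by contractions and vertex deletions. Indeed, if $S$ is an independent triple, contract two other components into two different vertices of $S$. Otherwise all missing edges of $S$, if there are any, share a vertex, and we contract one other component into that vertex. Then delete the unused components. So $H_i\in\mathcal C$, and it has fewer vertices than $G$.

Let $x\in\mathrm{Met}(G)$, and extend it to the missing edges of $S$ by Lemma 3(ii). By induction, its restriction to $H_i$ is the expected cut vector of a random set $A_i\subseteq D_i\cup S$. Replace $A_i$ by its complement with probability $1/2$. By (T), the sets $A_i\cap S$ now all have the same distribution.

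Sample this common intersection first, and then sample each $A_i$ conditionally on it. The expected cut vector of $\bigcup_i A_i$ in $G$ is $x$. Hence $x\in\mathrm{Cut}(G)$.

**Case 2: $G$ has no small separator.** By Lemma 2, $G$ is one of four graphs, each with fewer induced cycles than edges.

| | $K_2$ | $K_3$ | $K_4$ | $K_{2,2,2}$ |
|---|---|---|---|---|
| induced cycles | 0 | 1 | 4 | $8+3$ |
| edges | 1 | 3 | 6 | 12 |

Let $x$ be a vertex of the polytope $\mathrm{Met}(G)$, and suppose that $0<x_e<1$ for all $e$. Two different odd markings of a cycle differ on at least two edges. Each of these edges contributes $1$ to the sum of the two costs, and any third edge contributes a positive amount. So at most one odd marking of each cycle costs exactly $1$. By the table, fewer than $|E|$ of the defining inequalities from Lemma 3(i) are tight at $x$. This is impossible at a vertex.

Thus some $x_{uv}$ is $0$ or $1$, and after switching we may assume it is $0$. The inequalities for a triangle $uvw$ then give $x_{uw}=x_{vw}$, so $x$ defines a vector $x'$ on $G/uv$. Odd closed walks of $G/uv$ lift to $G$ at the same cost, by inserting unmarked steps along $uv$. So $x'\in\mathrm{Met}(G/uv)$, and by induction $x'$ is a convex combination of cuts. The corresponding cuts of $G$ show that $x\in\mathrm{Cut}(G)$. ∎

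## 6. Sufficiency

Let $G\in\mathcal C$. Let $L$ be the lattice and $\Gamma$ the real cone generated by the vectors $z(q)$ of the variables. By Proposition 4 and Lemma 3(i), $\Gamma$ consists of the points $(x,d)$ at which the linear forms
$$d,\qquad x_e,\qquad d-x_e,\qquad \frac12\Big(\sum_{e\in F}(d-x_e)+\sum_{e\in C\setminus F}x_e-d\Big)$$
are nonnegative. Here $C$ runs over the induced cycles and $F$ over their edge subsets of odd size.

Every one of these forms takes the value $0$ or $1$ at each $z(q)$. For the last form, this is because the cost of $C$ at a cut is an odd integer at most $4$. In particular, all the forms are integral on $L$.

Suppose that $y\in L$ and $y=\sum_p c_p\,z(p)$, where $p$ runs over the variables, all $c_p\ge0$, and $c_q>0$. Any of the forms that equals $1$ at $z(q)$ is positive at $y$, and so is at least $1$ there. Therefore
$$y-z(q)\in L\cap\Gamma .$$
Repeat this subtraction, each time with a variable that has positive coefficient in some representation of the remainder. The last coordinate drops by one at each step, so we reach $0$. Hence $y=z(qm')$ for some monomial $m'$.

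If $m^k\sim n$ and $q\mid n$, apply this to $y=z(m)=z(n)/k$. We get $m\sim qm'$, which is (R). Together with Lemma 1 and Section 3, this proves Theorem A. ∎

## 7. Proof of Theorem B

This section uses only (T).

A *move* by a binomial $u-u'$ replaces a monomial $gu$ by $gu'$, or conversely. A set of binomials in a cut ideal generates it exactly when its moves connect every equivalence class [DiS]. Indeed, a sequence of moves from $m$ to $n$ writes $m-n$ as a telescoping sum. Conversely, the sum of the coefficients over one connected component of the move graph vanishes on the ideal that the binomials generate. By definition, the set is a Gröbner basis exactly when every monomial that is not least in its class can be lowered by a move.

Let $G_i=(V_i,E_i)$ and $K=V_1\cap V_2$, and fix $r\in K$. Name each partition by the side that avoids $r$. The variables for $G$ are then $q_{acb}$, where
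$$a\subseteq V_1\setminus K,\qquad c\subseteq K\setminus\{r\},\qquad b\subseteq V_2\setminus K.$$
Restriction to $G_1$ and $G_2$ gives monomial maps $\pi_1(q_{acb})=q_{ac}$ and $\pi_2(q_{acb})=q_{cb}$. Since $E=E_1\cup E_2$,
$$m\sim n\iff \pi_1m\sim\pi_1n\ \text{ and }\ \pi_2m\sim\pi_2n .$$

By (T), each binomial of $\mathbf F_1$ can be written as $\prod_jq_{a_jc_j}-\prod_jq_{a'_jc_j}$, with the same $c_j$ on both sides. Fix such an expression. Its *lifts* are
$$\prod_jq_{a_jc_jb_j}-\prod_jq_{a'_jc_jb_j}$$
for all choices of the $b_j$. These lifts form $\mathrm{Lift}(\mathbf F_1)$, and $\mathrm{Lift}(\mathbf F_2)$ is defined symmetrically. The set $\mathrm{Quad}$ consists of the binomials
$$q_{acb'}\,q_{a'cb}-q_{acb}\,q_{a'cb'}.$$
All these binomials lie in $I_G$ by the equivalence above. We need two observations.

**Lifting.** *Every $\mathbf F_1$-move on $\pi_1m$ is induced by an $\mathbf M$-move on $m$ that fixes $\pi_2m$, and symmetrically for $\mathbf F_2$.*

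If $\prod_j q_{a_jc_j}$ divides $\pi_1m$, then some $\prod_j q_{a_jc_jb_j}$ divides $m$. Use the lift with these $b_j$. The reverse move is treated in the same way.

**Swapping.** *Suppose $m$ and $n$ have the same two projections. Write $m=gm'$ and $n=gn'$ with $m',n'$ coprime. For any variable $q_{acb}$ of $n'$, a Quad-move turns $m'$ into a multiple of $q_{acb}$.*

The projections of $m'$ and $n'$ agree, so $m'$ contains variables $q_{acb'}$ and $q_{a'cb}$. They are distinct because $q_{acb}\nmid m'$. Replace them by $q_{acb}\,q_{a'cb'}$.

**Generation.** Let $m\sim n$. By lifting, move $m$ until $\pi_1m=\pi_1n$, and then until also $\pi_2m=\pi_2n$. While $m\ne n$, a swap preserves both projections and increases the degree of $\gcd(m,n)$. So we reach $n$, and $\mathbf M$ generates $I_G$.

**Gröbner bases.** Let $\mathbf F_i$ be a Gröbner basis for the term order $<_i$. Compare monomials first by $\pi_1$ under $<_1$, then by $\pi_2$ under $<_2$, and finally by any reverse lexicographic order. This is a term order. Suppose $m\sim n<m$.

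If the comparison is decided by $\pi_i$, then $\pi_im$ is not least in its class. An $\mathbf F_i$-move lowers it, and the lifted move lowers $m$.

Otherwise both projections agree. The smallest variable of $m'n'$ then divides $n'$ and not $m'$. Swapping this variable into $m'$ lowers $m$.

In both cases an $\mathbf M$-move lowers $m$, so $\mathbf M$ is a Gröbner basis. ∎

**Remark.** Fact (T) also gives [SS, Theorem 4.1], which identifies the binary graph model of a graph $G$ without isolated vertices with the cut ideal of its suspension. Let $o$ be the apex. The $2\times2$ margin on an edge $kl$ counts the four partitions of the triangle $okl$. By (T), it carries the same information as the degree and the three edge counts on that triangle. These triangles contain every edge of the suspension, so the two ideals have the same binomials.
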